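# A short proof of the Sankaran–Thakur theorem on complex structures on products of circle bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sankaran and Thakur constructed complex structures of scalar, diagonal and linear type on a product of two circle bundles, by identifying it with the orbit space of a holomorphic flow. We obtain all three types from the signs of four derivatives, using the intermediate value theorem twice and the inverse function theorem. The proof also covers a case they left open. A supplement reproves their main applications and proves their conjecture on meromorphic functions.

## 1. The theorem

For $i=1,2$, let $\bar L_i\to X_i$ be a hermitian holomorphic line bundle over a compact complex manifold. Let $L_i$ be the complement of the zero section and $S_i$ the unit circle bundle. Put
$$X=X_1\times X_2,\qquad L=L_1\times L_2,\qquad S=S_1\times S_2 .$$

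Let $T_i=(\mathbb C^*)^{n_i}$ act holomorphically on $\bar L_i$ by bundle automorphisms, which may move the base. Write $\epsilon_j$, $j\in I_i$, for its coordinate one-parameter subgroups, with $I_1$ and $I_2$ disjoint. The action is *standard* if:

- **(S1)** the compact torus of $T_i$ preserves the norm;
- **(S2)** $(t,\dots,t)$ acts as multiplication by $t^{d_i}$, for some integer $d_i\ge1$;
- **(S3)** $t\mapsto\|\epsilon_j(t)p\|$ is nondecreasing on $(0,\infty)$, for all $j\in I_i$ and $p\in L_i$.

This is implied by Definition 2.1 of [ST], which has a strict form of (S3). A vector $\lambda=(\lambda_j)\in\operatorname{Lie}(T_1\times T_2)$ with nonzero entries is *weakly hyperbolic* if
$$0\le\arg\lambda_j<\arg\lambda_k<\pi\qquad(j\in I_1,\ k\in I_2).$$
The *flow of* a Lie algebra element $\lambda$ is the $\mathbb C$-action $z\cdot p=\exp(z\lambda)p$ on $L$. We write $L/\mathbb C_\lambda$ for its orbit space. The desired conclusion about a flow is:

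> **(Q)** The map $\Phi:\mathbb C\times S\to L$, $(z,s)\mapsto z\cdot s$, is a diffeomorphism. In particular, each orbit meets $S$ transversely at exactly one point. The orbit space is a Hausdorff complex manifold diffeomorphic to $S$, and $L$ is a holomorphic principal $\mathbb C$-bundle over it.

**Theorem 1.** *Suppose that $T_1$ and $T_2$ act in a standard way.*

**(a) Diagonal type.** *The flow of every weakly hyperbolic $\lambda$ satisfies (Q).*

**(b) Linear type.** *Suppose also that a connected reductive group $G_i$ acts holomorphically on $\bar L_i$ by bundle automorphisms, and that $T_i$ acts as a maximal torus of $G_i$, or as a finite cover of one. Let $T$ be the resulting maximal torus of $G=G_1\times G_2$, and let $B=TU$ be a Borel subgroup with unipotent radical $U$.*

*Let $\lambda=\sigma+\nu$, with $\sigma\in\operatorname{Lie}T$ weakly hyperbolic and $\nu\in\operatorname{Lie}U$. For $\varepsilon\in\mathbb C^*$, choose $t_\varepsilon\in T$ on which every simple root equals $\varepsilon$, and put $\lambda_\varepsilon=\operatorname{Ad}(t_\varepsilon)\lambda$.*

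*Then the flow of $\lambda_\varepsilon$ satisfies (Q) for small $|\varepsilon|$. Moreover, $L\to L/\mathbb C_\lambda$ is a holomorphic principal $\mathbb C$-bundle over a Hausdorff complex manifold, which is biholomorphic to $L/\mathbb C_{\lambda_\varepsilon}$ for every $\varepsilon$.*

Scalar type is the case of (a) in which $T_i=\mathbb C^*$ acts by scalars.

### Previous work

For products of spheres, scalar type is due to Calabi and Eckmann [CE]. The other types on spheres are due to Loeb and Nicolau [LN], who also treat nonlinear flows.

Part (a) is Theorem 2.9 of Sankaran and Thakur [ST]. Their Theorem 3.2 is part (b) when $[\sigma,\nu]=0$, in the *flag setting*: $G_i$ is a simply connected semisimple group times $\mathbb C^*$, $X_i=G_i/P_i$ is a flag variety, and $\bar L_i^{-1}$ is ample.

Their proof of (a), modelled on [LN], has the following parts:

- norm estimates, freeness and closedness of orbits (2.3, 2.4, 2.6);
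- uniqueness and existence of the intersection with $S$, the latter via path-connectedness of the intersection of an orbit with the boundary of a bidisc bundle (2.10);
- transversality (2.11);
- a sequential compactness argument for the Hausdorff property.

For (b) they embed $S$ in a product of spheres and invoke [LN, Theorem 1].

I know of no other proof in this generality. The later constructions of Poddar and Thakur [PT] and of Marchidanu [Ma] generalize scalar type. In [Ma], the logarithms of the radii are affine along orbits, so the intersection point solves a linear system. That fails for the general flows of Theorem 1.

### What is new

Section 2 is the whole proof of Theorem 1, and it uses no result of [ST] or [LN]. One lemma replaces all the parts listed above. Its hypothesis is an open condition, so (b) follows at once.

Part (b) needs no homogeneity, ampleness or commutation assumption. In particular, it applies to the pull-back of $\bar L_i$ to $G_i/P_i'$ for a smaller parabolic subgroup $P_i'$. Whether this gives a Hausdorff manifold when $\nu\ne0$ is left open in [ST], after Theorem 3.2. The answer is yes.

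The derivative formula (1) below and the conjugation by $t_\varepsilon$ come from [ST]. Directions like our $u,v$ also occur in their Lemma 2.10. Deducing global injectivity from signs in a Jacobian matrix is a classical idea; see Gale and Nikaidô [GN].

## 2. Proof of Theorem 1

Put $h_i(p_1,p_2)=\log\|p_i\|$, so that $S=\{h_1=h_2=0\}$. Given a $\mathbb C$-action on $L$ and $w\in\mathbb C$, write
$$D_wh_i(p)=\frac{d}{dt}\Big|_{t=0}h_i\big((tw)\cdot p\big)\qquad(t\in\mathbb R).$$
This is $\mathbb R$-linear in $w$.

**Lemma 2.** *Let $\mathbb C$ act holomorphically on $L$, commuting with fibrewise multiplication by $(\mathbb C^*)^2$. Suppose there are $u,v\in\mathbb C$ such that, at every point of $S$,*
$$\begin{pmatrix}D_uh_1&D_vh_1\\ D_uh_2&D_vh_2\end{pmatrix}\quad\text{has signs}\quad\begin{pmatrix}+&+\\+&-\end{pmatrix}.\tag{$*$}$$
*Then (Q) holds.*

*Proof.* Fibrewise multiplication only adds constants to the $h_i$. So the four entries take the same values on $L$ as on the compact set $S$. They therefore have the stated signs on all of $L$, and their absolute values are at least some $\delta>0$. The determinant is negative, so $u,v$ is a real basis of $\mathbb C$.

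*$\Phi$ is bijective.* Fix $p\in L$ and put $f_i(x,y)=h_i((xu+yv)\cdot p)$ for real $x,y$. The Jacobian matrix of $(f_1,f_2)$ is the matrix in $(*)$.

Since $\partial_xf_1\ge\delta$, for each $y$ there is exactly one $x=g(y)$ with $f_1(x,y)=0$. By the implicit function theorem, $g$ is smooth and $g'=-\partial_yf_1/\partial_xf_1<0$. Hence
$$\frac{d}{dy}f_2(g(y),y)=g'\,\partial_xf_2+\partial_yf_2\le-\delta ,$$
so $f_2(g(y),y)$ vanishes for exactly one $y$. Thus exactly one $z\in\mathbb C$ satisfies $z\cdot p\in S$, which says that $\Phi$ is bijective.

*$\Phi$ is a diffeomorphism.* The differential of $(h_1,h_2)$ vanishes on $TS$. By $(*)$ it is injective on the orbit directions. So $d\Phi$ is invertible along $\{0\}\times S$, and by equivariance it is invertible everywhere. Consequently $\pi=\mathrm{pr}_S\circ\Phi^{-1}$ is a submersion that identifies the orbit space with the Hausdorff manifold $S$.

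*Holomorphic charts.* Through any point of $S$, take a small complex hypersurface $W\subset L$ transverse to the orbit. After shrinking $W$, the map $\pi$ sends it diffeomorphically onto an open set $O\subset S$. The action map $\mathbb C\times W\to\pi^{-1}(O)$ is then a holomorphic diffeomorphism, hence a biholomorphism.

The transition map from another such hypersurface $W'$ to $W$ is the inverse of this biholomorphism followed by projection to $W$, so it is holomorphic. The hypersurfaces therefore form a holomorphic atlas on $S$, and the action maps are equivariant holomorphic trivializations of $\pi$. ∎

**Proof of (a).** For $j\in I_i$, put $r_j(p)=\frac{d}{dt}\big|_{t=0}h_i(\epsilon_j(e^t)p)$. By (S3), $r_j\ge0$. By (S2), $\sum_{j\in I_i}r_j=d_i>0$. By (S1) and the chain rule,
$$D_wh_i=\sum_{j\in I_i}\operatorname{Re}(w\lambda_j)\,r_j .\tag{1}$$
Choose angles $\alpha,\beta$ with
$$\arg\lambda_j<\alpha<\arg\lambda_k<\beta<\pi\qquad(j\in I_1,\ k\in I_2).$$
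Put $u=\sqrt{-1}\,e^{-\sqrt{-1}\beta}$ and $v=\sqrt{-1}\,e^{-\sqrt{-1}\alpha}$. Then
$$\operatorname{Re}(u\lambda_j)=|\lambda_j|\sin(\beta-\arg\lambda_j),\qquad \operatorname{Re}(v\lambda_j)=|\lambda_j|\sin(\alpha-\arg\lambda_j).$$
The first number is positive for all $j$. The second is positive on $I_1$ and negative on $I_2$. So (1) gives $(*)$, and Lemma 2 applies. ∎

**Proof of (b).** For the flow of $\xi\in\operatorname{Lie}G$, the number $D_wh_i(p)$ is continuous in $(\xi,p)$. Since $S$ is compact, $(*)$ is an open condition on $\xi$. It holds for $\xi=\sigma$ by the proof of (a).

Now $\operatorname{Ad}(t_\varepsilon)$ fixes $\sigma$ and multiplies a root vector of height $m\ge1$ by $\varepsilon^m$. So $\lambda_\varepsilon\to\sigma$ as $\varepsilon\to0$, and Lemma 2 applies to $\lambda_\varepsilon$ for small $|\varepsilon|$. For every $\varepsilon$, the biholomorphism $t_\varepsilon$ of $L$ carries the flow of $\lambda$ to that of $\lambda_\varepsilon$. This gives the remaining assertions. ∎

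This completes the proof of the main theorem.

## 3. Supplement: the applications

**Theorem 3.** *Let $Y=L/\mathbb C_\lambda$ be as in Theorem 1, with $X_i$ connected of dimension $m_i\ge1$.*

**(a)** *We have $H^1(Y,\mathcal O)\neq0$. Suppose $H^q(X_i,\bar L_i^k)=0$ for $0<q<m_i$ and all $k\in\mathbb Z$. Then $H^q(Y,\mathcal O)=0$ unless $q$ or $q-1$ lies in $\{0,m_1,m_2,m_1+m_2\}$.*

**(b)** *If the $X_i$ are Fano and the $\bar L_i^{-1}$ are ample, then $\operatorname{Pic}^0(Y)\cong\mathbb C$. If also each $c_1(\bar L_i)$ generates $H^2(X_i,\mathbb Z)$, then $\operatorname{Pic}(Y)\cong\mathbb C$.*

**(c)** *For linear type in the flag setting, the field of meromorphic functions on $Y$ is purely transcendental over $\mathbb C$, of transcendence degree less than $\dim Y$.*

The hypothesis of (a) holds if $\bar L_i^{-1}$ is very ample with Cohen–Macaulay cone, by the usual local cohomology criterion [E, Appendix 4]. So (a) gives [ST, Theorem 4.5].

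Part (b) extends [ST, Theorem 4.7], which treats flag varieties with a restriction when $X_i=\mathbb P^1$. Part (c) is [ST, Theorem 4.8] when the $P_i$ are maximal, the $\bar L_i$ generate the Picard groups, and $\nu=0$. Pure transcendence in general is conjectured in the last remark of [ST].

Replacing $\lambda$ by $\lambda_\varepsilon$ if necessary, we assume $(*)$. Let $\gamma$ be the holomorphic vector field of the flow. For $k\in\mathbb Z^2$, put $E_k=\bar L_1^{-k_1}\boxtimes\bar L_2^{-k_2}$. Its local sections are the holomorphic functions on $L$ that are fibrewise homogeneous of bidegree $k$. So $\gamma$ acts on $E_k$ and on its cohomology.

### 3.1. Vanishing

As in [ST], we use the operator $\gamma$ to resolve $\mathcal O_Y$. Splitting into weights then avoids topological tensor products. We claim that
$$\dim H^q(Y,\mathcal O)=\kappa_q+\kappa_{q-1},\qquad \kappa_q=\sum_{k\in\mathbb Z^2}\dim\ker\big(\gamma\mid H^q(X,E_k)\big).\tag{2}$$

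Let $A^\bullet$ be the Dolbeault complex of $(0,\bullet)$-forms on $L$, on which $\gamma$ acts by the Lie derivative. Form the mapping cone
$$C^q=A^q\oplus A^{q-1},\qquad d(a,b)=(\bar\partial a,\ \gamma a-\bar\partial b).$$
Over a small polydisc $O\subset Y$, the manifold $\pi^{-1}(O)\cong\mathbb C\times O$ is Stein. On its holomorphic functions, $\gamma=\partial/\partial z$ is surjective with kernel $\mathcal O(O)$. Hence $C^\bullet$ is the complex of global sections of a fine resolution of $\mathcal O_Y$. So $a\mapsto(\pi^*a,0)$ is a quasi-isomorphism from the Dolbeault complex of $Y$ to $C^\bullet$.

The torus $(S^1)^2$ of fibre rotations acts on both complexes. Averaging against its $k$-th character commutes with all these maps, so the weight-$k$ parts are quasi-isomorphic too.

Over a small polydisc in $X$, the bundle $L$ is again Stein, and averaging preserves exactness. So the weight-$k$ part of $A^\bullet$ comes from a fine resolution of $E_k$ on $X$. The long exact sequence of the cone now gives
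$$0\to\operatorname{coker}\big(\gamma\mid H^{q-1}(X,E_k)\big)\to H^q(Y,\mathcal O)_k\to\ker\big(\gamma\mid H^q(X,E_k)\big)\to0 .$$
All these spaces are finite-dimensional. Also $H^q(Y,\mathcal O)$ is a finite-dimensional continuous representation of the torus, so it is the sum of its weight spaces. This proves (2).

The constants give $\kappa_0\ge1$, hence $H^1(Y,\mathcal O)\ne0$. The rest of (a) follows from (2) and the Künneth formula on $X_1\times X_2$. ∎

### 3.2. The Picard group

Suppose $0\ne f\in H^0(X,E_k)$ and $\gamma f=\mu f$. The function $|f|e^{-k_1h_1-k_2h_2}$ descends to $X$, so it attains a positive maximum at some $p\in S$. Differentiating its logarithm there gives
$$\operatorname{Re}(w\mu)=k_1D_wh_1(p)+k_2D_wh_2(p)\qquad(w\in\mathbb C).\tag{3}$$
By $(*)$, $\mu=0$ forces $k=0$. Thus $\kappa_0=1$.

Assume the hypotheses of (b). The space $H^1(X,E_k)$ has two Künneth summands. By Kodaira vanishing, the summand $H^1(X_1,\bar L_1^{-k_1})\otimes H^0(X_2,\bar L_2^{-k_2})$ is zero unless $X_1=\mathbb P^1$ and $k_1<0\le k_2$.

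In that case, choose a nonzero flow-invariant holomorphic vector field on $\mathbb P^1$. The generator of the flow will do, or any nonzero field if the generator is zero. Serre duality and contraction with this field give an equivariant injection
$$H^1(X_1,\bar L_1^{-k_1})^*=H^0(X_1,K_{X_1}\otimes\bar L_1^{k_1})\hookrightarrow H^0(X_1,\bar L_1^{k_1}).$$
So each eigenvalue of $\gamma$ on the summand has the form $\mu_2-\mu_1$, where $\mu_1$ and $\mu_2$ are eigenvalues on sections of $E_{(-k_1,0)}$ and $E_{(0,k_2)}$. By (3), $\operatorname{Re}(v\mu_1)>0\ge\operatorname{Re}(v\mu_2)$, so this eigenvalue is nonzero. The other summand is symmetric. Hence $\kappa_1=0$ and $H^1(Y,\mathcal O)\cong\mathbb C$.

We have $H^1(X_i,\mathbb Z)=0$, and $c_1(\bar L_i)$ has infinite order. The Gysin sequence and the Künneth formula therefore give
$$H^1(Y,\mathbb Z)=0,\qquad H^2(Y,\mathbb Z)=\bigoplus_iH^2(X_i,\mathbb Z)/\mathbb Z\,c_1(\bar L_i).$$
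The exponential sequence now proves (b). ∎

### 3.3. Meromorphic functions

Meromorphic functions on $Y$ are the same as flow-invariant meromorphic functions $f$ on $L$.

*Step 1: every such $f$ is rational.* Let $R=\bigoplus_{k_1,k_2\ge0}H^0(X,E_k)$, graded by $n=k_1+k_2$. The product of cones $\operatorname{Spec}R$ is a normal variety containing $L$, with complement of codimension at least two. By Levi's theorem, meromorphic functions on a normal space extend across such analytic subsets [GR, Chapter 9]. So $f=a/b$ near the vertex, with $a,b$ holomorphic and $b\ne0$. We identify $a$ and $b$ with their Taylor series in $\prod_nR_n$.

By (3), every eigenvalue $\mu$ of $\gamma$ on $R_n$ satisfies $\operatorname{Re}(u\mu)\ge\delta n$. So a given $\mu$ occurs in only finitely many degrees. The degreewise projections $a_\mu,b_\mu$ to the generalized $\mu$-eigenspace therefore lie in $R$. Choose $\mu$ with $b_\mu\neq0$.

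Since $a=fb$ and $\gamma f=0$, we have $b\,Q(\gamma)a=a\,Q(\gamma)b$ for every polynomial $Q$. On $R_0\oplus\dots\oplus R_n$, the projection just used is a polynomial in $\gamma$. Hence $ba_\mu=ab_\mu$ up to every degree $n$. So $f=a_\mu/b_\mu$ near the vertex, and therefore everywhere.

*Step 2: triangular coordinates.* The big Bruhat cell of $X$ is the $B$-orbit of a $T$-fixed point $x_0$. A normal subgroup $N\subset U$ of $B$ acts simply transitively on it, namely the unipotent radical of the parabolic subgroup opposite to the stabilizer of $x_0$. Thus $B=NB_0$, where $B_0$ is the stabilizer of $x_0$ in $B$.

Choose $p_0\in L$ over $x_0$. The map
$$(\mathbb C^*)^2\times\operatorname{Lie}N\to L,\qquad (s_1,s_2,\xi)\mapsto(s_1,s_2)\exp(\xi)p_0,$$
is an algebraic isomorphism onto a dense open set. Let $x_1,\dots,x_r$ be $s_1,s_2$ followed by the root coordinates of $\xi$ in order of increasing height.

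An element $b\in B_0$ rescales $s_1,s_2$ and sends $\xi$ to $\operatorname{Ad}(b)\xi$. An element $\exp\eta\in N$ fixes $s_1,s_2$ and sends $\xi$ to $\eta+\xi+\frac12[\eta,\xi]+\cdots$. Brackets increase height. So every element of $B$ sends $x_j$ to a nonzero constant multiple of $x_j$ plus a polynomial in $x_1,\dots,x_{j-1}$.

*Step 3: invariants.* This step is Miyata's lemma [Mi], whose proof we include. Put $F=\mathbb C(x_1,\dots,x_{j-1})$ and $x=x_j$. The flow preserves $F$, $F[x]$ and degrees in $x$.

An element of $F(x)$ is uniquely a polynomial plus a fraction of negative degree. If the element is invariant, so are both parts. Invert the fraction, if it is nonzero, and repeat. This is Euclid's algorithm, so it terminates. Hence the invariant field of $F(x)$ is generated by invariant polynomials.

If these do not all lie in $F$, let $y$ be one of least positive degree. Dividing an invariant polynomial by $y$ gives an invariant quotient and remainder, by uniqueness. The remainder lies in $F$, by minimality. By induction on degree, every invariant polynomial is a polynomial in $y$ with invariant coefficients in $F$.

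Thus each step of the tower either leaves the invariant field unchanged or adjoins one transcendental element. This proves pure transcendence.

*Step 4: the degree.* The unipotent group $N$ fixes a nonzero section of $E_{(1,0)}$, which must be a constant multiple of $s_1$. So $s_1\in R$, and likewise $s_2\in R$. Both are eigenfunctions of $\gamma$. By (3) and $(*)$, their eigenvalues are linearly independent over $\mathbb R$.

Distinct monomials in $s_1,s_2$ therefore have distinct eigenvalues. So the orbits in $(\mathbb C^*)^2$ are Zariski dense, and $\mathbb C(s_1,s_2)$ has only constant invariants. At most $r-2=\dim Y-1$ steps of the tower contribute. This proves (c). ∎

## References

[CE] E. Calabi and B. Eckmann, *A class of compact, complex manifolds which are not algebraic*, Ann. of Math. 58 (1953), 494–500.

[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

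[GN] D. Gale and H. Nikaidô, *The Jacobian matrix and global univalence of mappings*, Math. Ann. 159 (1965), 81–93.

[GR] H. Grauert and R. Remmert, *Coherent Analytic Sheaves*, Springer, 1984.

[LN] J.-J. Loeb and M. Nicolau, *Holomorphic flows and complex structures on products of odd-dimensional spheres*, Math. Ann. 306 (1996), 781–817.

[Ma] V. Marchidanu, *Complex structures on the product of two Sasakian manifolds*, arXiv:2307.04609.

[Mi] T. Miyata, *Invariants of certain groups I*, Nagoya Math. J. 41 (1971), 69–73.

[PT] M. Poddar and A. S. Thakur, *Group actions, non-Kähler complex manifolds and SKT structures*, arXiv:1603.04629.

[ST] P. Sankaran and A. S. Thakur, *Complex structures on product of circle bundles over complex manifolds*, Ann. Inst. Fourier 63 (2013), 1331–1366; arXiv:1012.0668. Numbering follows the arXiv version.
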